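\documentclass[aps,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Optimal entanglement cost of remote state preparation with one classical bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much entanglement is needed to prepare the qubit $\cos\theta\ket0+\sin\theta e^{i\varphi}\ket1$ remotely with one classical bit and fidelity $1-\eps$, when the receiver knows $\theta$. An explicit scheme uses at most $\log_2[\eps^{-1/2}\ln(1/\eps)]$ non-maximally entangled pairs of qubits, and no one-bit protocol can save more than an additive constant. Earlier schemes need a number of pairs polynomial in $1/\eps$. In dimension $d$ we construct one state of $O(\log d\,\log(1/\eps))$ qubits from which every entangled pure state can be extracted without communication, and show that this size is optimal. It yields remote preparation with $\log_2d$ bits whenever the receiver knows the moduli of the amplitudes.
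\end{abstract}
\maketitle

\section{Introduction}

Shared entanglement and classical messages can together replace a quantum channel. Teleportation \cite{tele} moves an unknown qubit from Alice to Bob at the price of one ebit and two bits. In remote state preparation (RSP) Alice has a description of the state, and the price can be lower \cite{Lo,Pati,Bennett01,BHLSW}. One bit is enough for a state on the equator of the Bloch sphere \cite{Lo,Pati}. Ye {\it et al.} \cite{Ye} showed that one bit is also enough on any other circle of latitude, if the shared pair has the Schmidt coefficients of that circle.

The pair must then be chosen to suit the circle, although entanglement is distributed before the target is known. Chen and Chen \cite{CC} therefore asked how many non-maximally entangled pairs must be kept in stock to serve all circles with one bit and fidelity $q=1-\eps$, when Bob is told the latitude. Their count grows at least as $1/\eps$. At $q=0.99$ it is 194, which two refinements lower to 98 and, at some loss of fidelity, to 50. They left the minimum open. Equally spaced Schmidt angles, or an embezzling state \cite{vDH}, also solve the problem, but neither can do so with fewer than order $\eps^{-1/2}$ pairs.

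Here we find the minimum up to an additive constant. For $0<\eps\le0.01$, the least number $N(\eps)$ of pairs satisfies
\begin{gather}
\Lambda(\eps)-15\le N(\eps)\le\Lambda(\eps),\label{main}\\
\Lambda(\eps)=\tfrac12\log_2\frac1\eps+\log_2\ln\frac1\eps .\nonumber
\end{gather}
Section II gives the scheme, which needs 4 pairs at $q=0.99$ and 12 pairs at $q=0.999999$. Section III proves the lower bound for arbitrary shared states and local operations. In section IV we pass to dimension $d$. Section V compares the results with other protocols, and the last section lists what remains open. Two estimates are proved in the appendices.

\section{EXPLICIT SCHEME}

The target and the state orthogonal to it are
\begin{eqnarray}
\ket\phi&=&\cos\theta\ket0+\sin\theta\,e^{i\varphi}\ket1,\\
\ket{\bar\phi}&=&\sin\theta\ket0-\cos\theta\,e^{i\varphi}\ket1,
\end{eqnarray}
with $0\le\theta\le\pi/2$. Both parties learn $\theta$, and only Alice learns $\varphi$. The shared state depends on neither. In a {\it one-bit protocol} Alice makes a two-outcome measurement and sends the outcome. Bob then applies a channel, depending on $\theta$ and the bit, whose output is a qubit. Let $\sigma$ be this output averaged over the bit. The protocol has error $\eps$ if $\bra\phi\sigma\ket\phi\ge1-\eps$ for all $\theta$ and $\varphi$. This is the setting of \cite{CC}.

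\smallskip
{\bf Theorem 1.} {\it For $0<\eps\le0.01$ there is a one-bit protocol of error $\eps$ that uses
\begin{equation}
N=\left\lceil\log_2\frac{\ln(2/\eps)}{4\sqrt\eps}\right\rceil\le\Lambda(\eps)\label{N}
\end{equation}
non-maximally entangled pairs. Their total entropy of entanglement is at most $\frac12\log_2(1/\eps)$.}
\smallskip

Put $\delta=2\sqrt\eps$, $r=e^{-\delta}$ and $D=2^N$. Alice and Bob share
\begin{equation}
\ket\Psi\propto\bigotimes_{k=0}^{N-1}\left(\ket{00}+r^{2^k}\ket{11}\right)=\sum_{j=0}^{D-1}r^j\ket j\ket j,\label{Psi}
\end{equation}
where each party reads its $N$ qubits as the binary digits of $j$. The point of this choice is that levels a distance $m$ apart have amplitude ratio $r^m$ for {\it every} integer $m$, not only for the $N$ powers of two. Pairing number states in this way is familiar from Bell tests with squeezed light \cite{CPHZ,Larsson}.

A final $\sigma_x$ by Bob turns the target $(\pi/2-\theta,-\varphi)$ into $(\theta,\varphi)$, and for $\theta=0$ he simply outputs $\ket0$. So let $0<\theta\le\pi/4$ and $t=\ln\cot\theta$. Let $m$ be the positive integer nearest to $t/\delta$, and define $\theta_m$ by $\tan\theta_m=r^m$.

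First, the parties group the levels. Let $J$ be the set of $j$ such that $\lfloor j/m\rfloor$ is even and $j+m<D$. The sets $J$ and $J+m$ are disjoint. The remaining levels form a set $J'$, and all of them satisfy $j\ge D-m$. Each party applies the isometry
\begin{eqnarray*}
\ket j&\mapsto&\ket0\ket j\qquad(j\in J\cup J'),\\
\ket{j+m}&\mapsto&\ket1\ket j\qquad(j\in J).
\end{eqnarray*}
This takes no communication, since both know $m$. Up to normalization the state becomes
\[
(\ket{00}+r^m\ket{11})\sum_{j\in J}r^j\ket j\ket j+\ket{00}\sum_{j\in J'}r^j\ket j\ket j.
\]
The two sums are orthogonal. The new qubits are therefore in the state $\cos\theta_m\ket{00}+\sin\theta_m\ket{11}$ with probability $1-u$, and in $\ket{00}$ with probability
\begin{equation}
u\le\frac{r^{2(D-m)}-r^{2D}}{1-r^{2D}}\le\frac{e^{2m\delta}}{e^{2D\delta}-1}.\label{u}
\end{equation}

Second, they run the protocol of \cite{Ye} on these qubits. Alice measures in the basis $(\ket0\pm e^{-i\varphi}\ket1)/\sqrt2$ and sends the sign, and Bob applies $\sigma_z$ if it is negative. He obtains $\cos\theta_m\ket0+\sin\theta_me^{i\varphi}\ket1$ with probability $1-u$, and $\ket0$ otherwise. Hence
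\begin{equation}
1-\bra\phi\sigma\ket\phi=(1-u)\sin^2(\theta-\theta_m)+u\sin^2\theta.\label{err}
\end{equation}

Since $|d\theta/dt|=1/(2\cosh t)\le1/2$, we have $|\theta-\theta_m|\le|t-m\delta|/2$. If $m=1$, then $J'$ is empty because $D$ is even, and $|t-\delta|\le\delta$. So (\ref{err}) is at most $\delta^2/4=\eps$.

If $m\ge2$, then $|t-m\delta|\le\delta/2$, and the first term of (\ref{err}) is at most $\eps/4$. Moreover $\sin^2\theta\le e^{-2t}\le e^{\delta-2m\delta}$, which cancels the growth of (\ref{u}) with $m$. By (\ref{N}) we have $e^{2D\delta}\ge2/\eps$, and so
\[
u\sin^2\theta\le\frac{e^\delta}{e^{2D\delta}-1}\le\frac{e^{0.2}\,\eps}{2-\eps}<\frac{3\eps}4.
\]
The error is thus at most $\eps$ in all cases.

The entanglement of (\ref{Psi}) increases with $N$ towards the entropy of the geometric distribution with ratio $r^2$. That entropy is at most
\[
\log_2\frac e{1-r^2}\le\log_2\frac{e(1+2\delta)}{2\delta}\le\frac12\log_2\frac1\eps,
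\]
where we used $\delta\le0.2$. This proves Theorem 1.

The table gives the number of pairs according to three formulas. The first row is the count $\ln0.0199/\ln(1-2\eps)$ from appendix A of \cite{CC}. The second is for a grid of Schmidt angles $2k\arcsin\sqrt\eps$, $k=1,\dots,N$, where Bob outputs $\ket0$ if $\theta\le\arcsin\sqrt\eps$. The grid needs $(2N+1)\arcsin\sqrt\eps\ge\pi/4$. The third row is (\ref{N}).

\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
$\eps$&$10^{-2}$&$10^{-4}$&$10^{-6}$&$10^{-8}$\\\hline
Ref.~\cite{CC}&194&$2\times10^4$&$2\times10^6$&$2\times10^8$\\\hline
grid&4&39&393&3927\\\hline
Theorem 1&4&8&12&16\\\hline
\end{tabular}
\end{center}

\section{LOWER BOUND ON SHARED ENTANGLEMENT}

We now allow any shared state on separable Hilbert spaces, pure or mixed, together with free shared randomness. A state has Schmidt number at most $D$ if it is a mixture of pure states of Schmidt rank at most $D$.

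\smallskip
{\bf Theorem 2.} {\it Suppose a one-bit protocol has error $\eps\in(0,1)$. Then the Schmidt number $D$ and the entanglement of formation $E_F$ of its shared state obey
\begin{equation}
D\ge\frac{\ln(1/\eps)}{24300\sqrt\eps},\qquad E_F\ge\frac12\log_2\frac1\eps-10.\label{lower}
\end{equation}
No one-bit protocol has error zero.}
\smallskip

Since $N$ pairs of qubits have $D\le2^N$, and $24300<2^{15}$, Theorems 1 and 2 together give (\ref{main}). They also show that the least entanglement is $\frac12\log_2(1/\eps)+O(1)$ ebits. The state (\ref{Psi}) attains both optima at once.

\begin{center}
{\bf PAIRING OF THE SPECTRUM}
\end{center}

By a {\it list} we mean a summable family of nonnegative numbers, to which zeros may be appended. The distance $\|\lambda-\lambda'\|$ between two lists is the infimum of their $\ell_1$ distance over all orderings. We use Mirsky's inequality \cite{Mirsky}: the distance between the lists of singular values of $X$ and $Y$ is at most the trace norm $\|X-Y\|_1$. It extends from matrices to trace-class operators by finite-rank approximation.

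For $0<x\le1$, call a list {\it $x$-paired} if its nonzero entries split into disjoint pairs of the form $(\mu,x\mu)$. Consider a pure shared state, and let $\lambda$ be the spectrum of Bob's reduced state $\rho$. Let $\Delta(x)$ be the infimum of the distance from $\lambda$ to an $x$-paired list. The first lemma says that every good protocol needs the pairing used in section II.

\smallskip
{\bf Lemma 1.} {\it Let $\tan^2\theta=x$, and let $\eta$ be the infidelity of a one-bit protocol at this $\theta$, averaged over $\varphi=0,2\pi/3,4\pi/3$. Then $\Delta(x)\le6\sqrt{\eta/x}$.}
\smallskip

{\it Proof.} Write $c=\cos\theta$ and $s=\sin\theta$. Alice's measurement splits $\rho$ as $\rho_0+\rho_1$, where $\rho_b\ge0$ is Bob's unnormalized state given the bit $b$. Dilate his two channels to isometries $V_0,V_1$ into $\mathbb C^2\otimes\mathcal E$. The $\rho_b$ depend on $\varphi$, but the $V_b$ do not. With $K_b=(\bra{\bar\phi}\otimes I)V_b$, the infidelity at $\varphi$ is $\eta_0+\eta_1$, where $\eta_b=\|K_b\rho_b^{1/2}\|_2^2$.

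The $K_b$ are contractions, so the Cauchy--Schwarz inequality gives
\begin{eqnarray}
\|K_0\rho K_1^\dagger\|_1&\le&\|K_0\rho_0K_1^\dagger\|_1+\|K_0\rho_1K_1^\dagger\|_1\nonumber\\
&\le&\sqrt{\eta_0\Tr\rho_0}+\sqrt{\eta_1\Tr\rho_1}\nonumber\\
&\le&\sqrt{\eta_0+\eta_1}.\label{CS}
\end{eqnarray}
Now consider $G=V_0\rho V_1^\dagger$. It does not depend on $\varphi$, and its list of singular values is $\lambda$. In terms of its blocks $G_{ij}=(\bra i\otimes I)G(\ket j\otimes I)$,
\[
K_0\rho K_1^\dagger=s^2G_{00}+c^2G_{11}-sc\,(e^{i\varphi}G_{01}+e^{-i\varphi}G_{10}).
\]
Multiply this by $1$, $e^{-i\varphi}$ or $e^{i\varphi}$, and average over the three phases. By (\ref{CS}) and concavity, each of the operators
\[
s^2G_{00}+c^2G_{11},\qquad sc\,G_{01},\qquad sc\,G_{10}
\]
has trace norm at most $\sqrt\eta$. The operator $G'=(\ket0\bra0-x\ket1\bra1)\otimes G_{00}$ therefore satisfies
\begin{eqnarray*}
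\|G-G'\|_1&\le&\sqrt\eta\left(\frac1{c^2}+\frac2{sc}\right)\\
&=&(1+x)(2+\sqrt x)\sqrt{\eta/x}\;\le\;6\sqrt{\eta/x}.
\end{eqnarray*}
The singular values of $G'$ are $x$-paired, and Mirsky's inequality completes the proof. $\square$

\begin{center}
{\bf COUNTING THE LEVELS}
\end{center}

A spectrum that is nearly $x$-paired for all $x$ must be both finely spaced and wide. Appendix A proves this in the following form.

\smallskip
{\bf Lemma 2.} {\it Let $\lambda$ be a probability list with $D\le\infty$ nonzero entries, and let $P=\sum_j\lambda_j^2$. For every $x_0\in(0,1]$,
\begin{eqnarray}
P&\le&192\int_{1/2}^1\Delta(x)\,dx,\label{fine}\\
DP&\ge&\int_{x_0}^1\left(\frac14-x-\frac{3\Delta(x)}x\right)\frac{dx}x.\label{wide}
\end{eqnarray}}

To prove Theorem 2, write the shared state as a mixture of pure states and include the shared random variable in their label. Let $\langle\cdot\rangle$ be the average over this label. The infidelity is linear in the shared state, so Lemma 1 and concavity give $\langle\Delta(x)\rangle\le6\sqrt{\eps/x}$. By (\ref{fine}),
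\begin{equation}
\langle P\rangle\le1152(2-\sqrt2)\sqrt\eps\le675\sqrt\eps.\label{P}
\end{equation}
As $P>0$, this excludes $\eps=0$. The entropy of $\lambda$ is at least $-\log_2P$, so its average is at least $-\log_2\langle P\rangle$. This holds for every decomposition, which proves the bound on $E_F$.

Next, choose a decomposition with all Schmidt ranks at most $D$, and put $x_0=9\eps^{1/3}$. If $x_0\le1$, averaging (\ref{wide}) gives
\[
D\langle P\rangle\ge\frac14\ln\frac1{x_0}-1-\frac{12\sqrt\eps}{x_0^{3/2}}\ge\frac1{12}\ln\frac1\eps-2.
\]
If $x_0>1$, the last expression is negative and the bound is trivial. We also have $D\langle P\rangle\ge1$. Hence $3D\langle P\rangle\ge\frac1{12}\ln(1/\eps)$, and (\ref{P}) gives the bound on $D$. This proves Theorem 2.

\begin{center}
{\bf PROTOCOLS THAT SELECT ONE PAIR}
\end{center}

The schemes of \cite{CC} select one of $N$ pure pairs according to $\theta$ and leave the others untouched. Every protocol of this type needs
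\begin{equation}
N\ge\frac1{68\sqrt\eps}.\label{one}
\end{equation}
Indeed, let $x\in[\frac12,1]$, and let the selected pair have spectrum $(\lambda_1,y\lambda_1)$ with $y\le1$. The bound $g_1\le\Delta$ of appendix A reads
\[
\Delta(x)\ge\lambda_1\min\{|x-y|,\,1-xy,\,x\}\ge\tfrac12|x-y|.
\]
Lemma 1 then gives $|x-y|\le17\sqrt\eps$. The $N$ values of $y$ must cover $[\frac12,1]$ to this accuracy, and (\ref{one}) follows. So the grid has the best order within this class, and the exponential saving in Theorem 1 requires acting on the pairs jointly.

\section{EXTENSION TO HIGHER DIMENSIONS}

Let the target be $\sum_{i=0}^{d-1}\sqrt{a_i}\,e^{i\varphi_i}\ket i$, and let Bob know the probability vector $a$. Given $\ket{\psi_a}=\sum_i\sqrt{a_i}\ket i\ket i$, one message with $d$ values prepares it exactly \cite{Ye}. Alice applies the phases, measures in the Fourier basis and sends the outcome, and Bob makes a diagonal correction.

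Call a pure state {\it $(d,\eps)$-universal} if, for every $a$, local channels without communication turn it into a state of fidelity at least $1-\eps$ with $\ket{\psi_a}$. By monotonicity of the fidelity, such a state permits RSP with $\log_2d$ bits and error $\eps$.

\smallskip
{\bf Theorem 3.} {\it For $d\ge2$ and $0<\eps<1$ there is a $(d,\eps)$-universal state whose Schmidt rank satisfies
\begin{equation}
\log_2D\le24\lceil\log_2d\rceil\lceil\log_2(20/\eps)\rceil.\label{qudit}
\end{equation}
Conversely, there are absolute constants $c_0,\eps_0>0$ such that every $(d,\eps)$-universal state with $\eps\le\eps_0$ has $\ln D\ge c_0\ln d\,\ln(1/\eps)$.}
\smallskip

The converse is proved in appendix B. For the construction we need one spectrum $\lambda$ that is close to a product $a\otimes\mu$ for every $a$. On a logarithmic scale a tensor product is a convolution. We therefore look for a distribution that can be deconvolved by every target with a {\it nonnegative} result.

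Put $n=\lceil\log_2(20/\eps)\rceil$, $\tau=2^{-n}$, $B=2\lceil\log_2d\rceil$ and $L=4Bn$. All functions below are defined on the grid $\tau\mathbb Z$. Let $U(y)\propto2^{-|y|/B}$ be a probability distribution, and let $p(y)=U^{*n}(y-2L)$ be its shifted $n$-fold convolution.

First, we deconvolve. Round each nonzero $a_i$ down to $a_i'=2^{-t_i}$ with $t_i\in\tau\mathbb Z$, so that $2^{-\tau}a_i\le a_i'\le a_i$. Let $\chi_t$ be the unit mass at $t$, and put
\[
\nu=\sum_ia_i'\chi_{t_i},\qquad w=\chi_0-\nu.
\]
The ratio $U(y-t_i)/U(y)$ lies between $(a_i')^{1/B}$ and $(a_i')^{-1/B}$. By the power mean inequality and $d^{1/B}\le\sqrt2$,
\[
\frac12\le2^{-2\tau}d^{-1/B}\le\frac{(\nu*U)(y)}{U(y)}\le d^{1/B}\le\frac32.
\]
Thus $|w*U|\le U/2$ at every point. Since $w^{*k}*U^{*n}=(w*U)^{*k}*U^{*(n-k)}$, it follows that $|w^{*k}*p|\le2^{-k}p$ at every point, for $0\le k\le n$. The function $f=\sum_{k=0}^{n-1}w^{*k}*p$ therefore satisfies
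\begin{equation}
0\le f\le2p,\qquad\|p-\nu*f\|_1=\|w^{*n}*p\|_1\le\tau.\label{deconv}
\end{equation}

Second, we truncate. With $\omega=2^{-\tau/(2B)}$, summing two geometric series gives
\[
\sum_yU(y)\,2^{\pm y/(2B)}=\frac{(1+\omega)^2}{1+\omega+\omega^2}\le\frac43.
\]
By Markov's inequality, the mass of $p$ outside $[L,3L]$ is at most $2(4/3)^n2^{-2n}\le\tau$.

Third, we pass from functions to lists. For each grid point $y\in[L,3L]$, let $\lambda$ contain $\lfloor2^yp(y)\rfloor$ copies of $2^{-y}$. Define $\mu$ from $f$ in the same way. The list $\lambda$ does not depend on $a$ and has at most $2^{3L}$ entries, which is (\ref{qudit}).

Let $\tilde p(y)$ and $\tilde f(y)$ be the total weight of the entries equal to $2^{-y}$ in $\lambda$ and $\mu$. Taking integer parts loses at most $\sum_{y\ge L}2^{-y}\le2^{1-L}/\tau\le\tau$. Hence
\[
\|p-\tilde p\|_1\le2\tau,\qquad\|f-\tilde f\|_1\le3\tau.
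\]
The corresponding weight function of $a'\otimes\mu$ is $\nu*\tilde f$. Matching equal entries and using (\ref{deconv}), we obtain
\[
\|\lambda-a'\otimes\mu\|\le\|\tilde p-\nu*\tilde f\|_1\le6\tau.
\]
Replacing $a'$ by $a$ adds at most $2\tau$, because $\mu$ has sum at most 2. Normalizing $\lambda$ adds at most another $2\tau$. The sum of $\mu$ is then within $10\tau$ of 1, so the normalized lists satisfy $\|\hat\lambda-a\otimes\hat\mu\|\le20\tau\le\eps$.

Finally, let the shared state have spectrum $\hat\lambda$, and let both parties relabel their Schmidt bases according to this matching. Since $\sqrt{\alpha\beta}\ge\min\{\alpha,\beta\}$, the overlap of the result with $\ket{\psi_a}\ket{\psi_{\hat\mu}}$ is at least $1-\eps/2$. Discarding the second factor leaves fidelity at least $1-\eps$ with $\ket{\psi_a}$, as required.

\section{COMPARISON WITH OTHER PROTOCOLS}

Most RSP protocols pay for accuracy, or for imperfect entanglement, with extra communication. The exact schemes of \cite{Ye,Berry,HuaChen} prepare an arbitrary target from a single non-maximally entangled state, but use longer messages. Kundu and Lalonde \cite{KL} recently obtained nearly matching bounds in large dimension, extending \cite{BHLSW}. For pure targets their protocol uses $\log_2d$ ebits and $\log_2d+O(\log(1/\eps))$ bits, and Bob needs no knowledge of the state. We instead hold the message at its minimum length and ask what accuracy costs in entanglement. With two bits, one ebit gives zero error. Theorem 2 shows that giving up the second bit makes the entanglement diverge as $\eps\to0$, even though Bob knows $\theta$.

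The closest general technique is embezzlement \cite{vDH,LW,ZTG}. The state of van Dam and Hayden is $(d,\eps)$-universal with $\log D=O(\eps^{-1}\log d)$. It is also returned almost unchanged. Their entropy argument shows that any state returned in this way has trace-distance error at least of order $1/\log D$ when an EPR pair is extracted. Every embezzler therefore needs $\Omega(\eps^{-1/2})$ qubits at infidelity $\eps$. RSP does not need the state back. In Theorems 1 and 3 the residue depends on the target, and this freedom is what reduces the dependence on $\eps$ exponentially. These states are not embezzlers, and we make no claim about reusing them.

The reduction of zero-communication conversion to a comparison of $\lambda$ with lists $a\otimes\mu$ is known. George and Chitambar \cite{GC} give the optimal fidelity for a specified source and target in these terms. Theorem 3 optimizes the source over all targets at once. Likewise, the state (\ref{Psi}) is a truncated two-mode squeezed vacuum, whose decomposition into qubit pairs appears in \cite{CPHZ,Larsson}. What section II adds is its use as a single resource for every latitude, with an error bound uniform in $\theta$. Lemma 1 can be seen as a robust version, valid for any dimension and any channels, of the exact two-qubit characterization in \cite{Ye}.

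\section{Conclusions}

When the receiver knows $\theta$, remote preparation of a qubit with one bit and fidelity $1-\eps$ takes $\frac12\log_2(1/\eps)+\log_2\ln(1/\eps)+O(1)$ entangled pairs, carrying $\frac12\log_2(1/\eps)+O(1)$ ebits. This answers the question of \cite{CC} up to additive constants. In dimension $d$, the smallest state from which every pure state can be extracted locally has $\Theta(\log d\,\log(1/\eps))$ qubits.

Two problems remain. The constants in Theorem 2 are crude, so the lower bound is informative only for small $\eps$, and we have not found the exact additive constant in (\ref{main}). Also, for $d\ge3$ our converse concerns universal states only. It covers RSP protocols that first extract $\ket{\psi_a}$, and we do not know whether other protocols with $\log_2d$ bits can use less entanglement.

\begin{center}
{\bf APPENDIX A: PROOF OF LEMMA 2}
\end{center}

The function $\Delta$ is an infimum of continuous functions of $x$, so it is measurable. For $\lambda_j>0$ define
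\[
g_j(x)=\inf_{k\ne j}\min\{|\lambda_k-x\lambda_j|,\,|\lambda_j-x\lambda_k|\},
\]
where $k$ also runs over appended zeros. Let $\lambda'$ be $x$-paired, in any ordering. If $\lambda_j'$ is nonzero and has partner $\lambda_k'$, then $g_j\le|\lambda_j-\lambda_j'|+|\lambda_k-\lambda_k'|$. If $\lambda_j'=0$, then $g_j\le\lambda_j=|\lambda_j-\lambda_j'|$. Each index is the partner of at most one other, so
\begin{equation}
g_j(x)\le\Delta(x),\qquad\sum_jg_j(x)\le2\Delta(x).\label{g}
\end{equation}

Fix $j$ and $0<\gamma\le1/4$. Suppose that $x\in[\frac12,1]$ and $g_j(x)<\gamma\lambda_j$. There are two possibilities.

(i) $|\lambda_k-x\lambda_j|<\gamma\lambda_j$ for some $k$. Then $\lambda_k>\lambda_j/4$. There are at most $4/\lambda_j$ such $k$, and each confines $x$ to an interval of length $2\gamma$.

(ii) $|\lambda_j-x\lambda_k|<\gamma\lambda_j$ for some $k$. Then $\lambda_k>3\lambda_j/4$. There are at most $4/(3\lambda_j)$ such $k$, and each confines $x$ to an interval of length at most $8\gamma/3$.

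The set of these $x$ thus has measure at most $12\gamma/\lambda_j$. Consequently
\[
\int_{1/2}^1g_j\,dx\ge\lambda_j\int_0^{\lambda_j/24}\left(\frac12-\frac{12\gamma}{\lambda_j}\right)d\gamma=\frac{\lambda_j^2}{96}.
\]
Summing over $j$ and using (\ref{g}) gives (\ref{fine}).

For (\ref{wide}) we count the entries near a scale $v>0$ by
\[
F(v)=\sum_jh(\lambda_j/v),\qquad h(y)=\frac y{(1+y)^2}.
\]
Since $\int_0^\infty h(y)\,dy/y=1$ and $h(y)\le y$,
\begin{equation}
\int_0^\infty F(v)\frac{dv}v=D,\qquad F(v)\le\frac1v.\label{count}
\end{equation}
Jensen's inequality with weights $\lambda_j$ gives
\[
F(P)=\frac1P\sum_j\frac{\lambda_j}{(1+\lambda_j/P)^2}\ge\frac1{4P}.
\]

Let $\tilde F$ be the same function for a list made of pairs $(\mu_i,x\mu_i)$. Then $\tilde F(v)=M(v)+M(v/x)$, where $M(v)=\sum_ih(\mu_i/v)\ge0$. It follows that
\[
\tilde F(v)\le\tilde F(xv)+\tilde F(v/x).
\]
Because $|h'|\le1$, the difference $|F(v)-\tilde F(v)|$ is at most $1/v$ times the distance between the two lists. Taking $v=P$ and the infimum over paired lists, we find
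\begin{eqnarray*}
F(xP)&\ge&F(P)-F(P/x)-\frac{\Delta(x)}P\left(\frac1x+1+x\right)\\
&\ge&\frac1P\left(\frac14-x-\frac{3\Delta(x)}x\right).
\end{eqnarray*}
By (\ref{count}), $D\ge\int_{x_0}^1F(xP)\,dx/x$, and (\ref{wide}) follows. $\square$

\begin{center}
{\bf APPENDIX B: SIZE OF A UNIVERSAL STATE}
\end{center}

Let a $(d,\eps)$-universal state have spectrum $\lambda$ and finite rank $D$. Taking $a$ with two nonzero entries gives a one-bit protocol of error $\eps$. For small $\eps$, Theorem 2 therefore gives
\begin{equation}
D\ge\eps^{-1/4}.\label{quarter}
\end{equation}
This settles $d=2$, so let $d\ge3$.

Fix $a$ and dilate the two local channels to isometries. The resulting pure state has fidelity at least $1-\eps$ with $\ket{\psi_a}\ket\xi$ for some pure state $\ket\xi$ of the environments. Bob's reduced states then differ by at most $2\sqrt\eps$ in trace norm. By Mirsky's inequality,
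\begin{equation}
\|\lambda-a\otimes\mu\|\le2\sqrt\eps\label{prod}
\end{equation}
for some probability list $\mu$.

Put $\ell=\ln(d-1)$, $z_0=1+i\pi/\ell$ and $z(\zeta)=(1+\zeta/\ell)z_0$. Note that $1\le|z_0|<4.7$. For $\zeta\in[0,1]$ choose
\[
a\propto(e^T,1,\dots,1),\qquad T=\frac\ell{1+\zeta/\ell}.
\]
Then $\sum_ia_i^{z(\zeta)}\propto e^{\ell+i\pi}+e^\ell=0$, so the same power sum vanishes for $a\otimes\mu$. For these $\zeta$ we have $\mathrm{Re}\,z\ge1$ and $|z|\le12$. The map $y\mapsto y^z$ is thus 12-Lipschitz on $[0,1]$, and (\ref{prod}) gives $|\sum_j\lambda_j^{z(\zeta)}|\le24\sqrt\eps$.

Remove the entries $\lambda_j<\sqrt\eps/D$, whose total weight is at most $\sqrt\eps$. Let $Z(\zeta)$ be the sum of $\lambda_j^{z(\zeta)}$ over the rest. The point $\zeta_*=-i\pi/z_0$ satisfies $z(\zeta_*)=1$ and $|\zeta_*|\le\pi$. Therefore
\begin{equation}
\max_{[0,1]}|Z|\le25\sqrt\eps,\qquad Z(\zeta_*)\ge1-\sqrt\eps.\label{Z}
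\end{equation}

We show that such a change is impossible unless $D$ is large. Write $Z(\zeta)=\sum_j\lambda_j^{z_0}e^{-\zeta z_0y_j}$, where $|\lambda_j^{z_0}|=\lambda_j$ and
\[
0\le y_j=\frac{\ln(1/\lambda_j)}\ell\le Y:=\frac{\ln(D/\sqrt\eps)}\ell.
\]
Let $Q$ be the Taylor polynomial of $Z$ at 0 of degree $k-1$. For $|\zeta|\le\pi$,
\[
|Z(\zeta)-Q(\zeta)|\le\sum_{i\ge k}\frac{(5\pi Y)^i}{i!}\le R:=30^{-k}e^{150\pi Y}.
\]
Bernstein's lemma \cite{Ransford} states that a polynomial of degree at most $k$ obeys
\[
|Q(\zeta)|\le\left|\beta+\sqrt{\beta^2-1}\right|^k\max_{[0,1]}|Q|,\qquad\beta=2\zeta-1,
\]
where the root is chosen to make the modulus at least 1. At $\zeta_*$ we have $|\beta|\le2\pi+1$, so this modulus is less than 15. Together with (\ref{Z}) this gives
\begin{eqnarray*}
1-\sqrt\eps&\le&15^k(25\sqrt\eps+R)+R\\
&\le&25\cdot15^k\sqrt\eps+2^{1-k}e^{150\pi Y}.
\end{eqnarray*}
For small $\eps$ take $k=\lfloor\log_{15}(1/(50\sqrt\eps))\rfloor$. Then $2^{1-k}e^{150\pi Y}\ge1/4$, that is, $150\pi Y\ge(k-3)\ln2$. Hence $Y\ge c_1\ln(1/\eps)$ for an absolute constant $c_1>0$ and all $\eps$ below an absolute threshold.

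By (\ref{quarter}) we have $\ln(D/\sqrt\eps)\le3\ln D$, and $\ell\ge\frac12\ln d$. We conclude that $\ln D\ge(c_1/6)\ln d\,\ln(1/\eps)$, which is the converse in Theorem 3. $\square$

\begin{thebibliography}{99}

\bibitem{tele} C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres, and W. K. Wootters, Phys. Rev. Lett. {\bf 70}, 1895 (1993).

\bibitem{Lo} H.-K. Lo, Phys. Rev. A {\bf 62}, 012313 (2000).

\bibitem{Pati} A. K. Pati, Phys. Rev. A {\bf 63}, 014302 (2000).

\bibitem{Bennett01} C. H. Bennett, D. P. DiVincenzo, P. W. Shor, J. A. Smolin, B. M. Terhal, and W. K. Wootters, Phys. Rev. Lett. {\bf 87}, 077902 (2001).

\bibitem{BHLSW} C. H. Bennett, P. Hayden, D. W. Leung, P. W. Shor, and A. Winter, IEEE Trans. Inf. Theory {\bf 51}, 56 (2005).

\bibitem{Ye} M.-Y. Ye, Y.-S. Zhang, and G.-C. Guo, Phys. Rev. A {\bf 69}, 022310 (2004).

\bibitem{CC} L. Chen and Y.-X. Chen, quant-ph/0410190.

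\bibitem{vDH} W. van Dam and P. Hayden, Phys. Rev. A {\bf 67}, 060302(R) (2003).

\bibitem{CPHZ} Z.-B. Chen, J.-W. Pan, G. Hou, and Y.-D. Zhang, Phys. Rev. Lett. {\bf 88}, 040406 (2002).

\bibitem{Larsson} J.-\AA. Larsson, Phys. Rev. A {\bf 67}, 022108 (2003).

\bibitem{Mirsky} L. Mirsky, Quart. J. Math. {\bf 11}, 50 (1960).

\bibitem{Berry} D. W. Berry, quant-ph/0404004.

\bibitem{HuaChen} C. Hua and Y.-X. Chen, arXiv:1604.08707.

\bibitem{KL} S. Kundu and O. Lalonde, arXiv:2602.09428.

\bibitem{LW} D. Leung and B. Wang, arXiv:1311.6842.

\bibitem{ZTG} E. Zanoni, T. Theurer, and G. Gour, Quantum {\bf 8}, 1368 (2024).

\bibitem{GC} I. George and E. Chitambar, arXiv:2301.04735.

\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995), Sec. 5.5.

\end{thebibliography}
\end{document}
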